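\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}

\title[Axial algebras with a non-primitive generator]{$2$-generated axial algebras of Monster type $(2\bt,\bt)$ with a non-primitive generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known classifications of $2$-generated axial algebras of Monster type require both generators to be primitive. In this paper we classify, in characteristic $0$ and for every $\bt$, the algebras generated by two axes of Monster type $(2\bt,\bt)$ of which only one is assumed to be primitive. They have dimension at most $9$, and exceptional examples occur for $\bt=\frac13$ and $\bt=\frac14$. If neither generator is primitive, then every commutative algebra of countable dimension occurs as an ideal.
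\end{abstract}

\maketitle

\section{Introduction}

The study of algebras generated by two axes of Monster type $(\al,\bt)$ goes back to S.~Norton~\cite{N} and S.~Sakuma~\cite{S} for $(\al,\bt)=(\frac14,\frac1{32})$, and to F.~Rehren~\cite{R} for arbitrary parameters. For primitive axes the classification is now complete. The {\it symmetric} algebras, in which an automorphism interchanges the generators, were determined in~\cite{Yabe,FM,FMM}. For $\al=2\bt$, C.~Franchi, M.~Mainardis and S.~Shpectorov~\cite{FMS} proved that the only non-symmetric ones are $Q_2(\bt)$, its $3$-dimensional quotient for $\bt=-\frac12$, and $3C(\frac23,\frac13)$. After work of M.~Turner~\cite{T}, the remaining parameters were settled by Franchi, Mainardis, J.~McInroy and Turner~\cite{FMMT} (see~\cite[Section~5.2]{GS}).

These classifications assume that both generators are primitive. For $\al=2\bt$ this is a serious restriction. The standard axes of this type are the double axes of a Matsuo algebra. They are not primitive there, and they may remain non-primitive in a $2$-generated subalgebra~\cite{DM}. Already for the Jordan type fusion law, H.~Cuypers has asked what can be done without primitivity~\cite[Section~4.1]{GS}.

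In this paper we show that one primitive generator is enough. The algebras in claims (3)--(5) below are described in Section~\ref{basics}.

\begin{theorem}\label{main}
Let $V$ be an algebra over a field $\F$ of characteristic $0$, generated by two axes $a_0$ and $a_1$ of Monster type $(2\bt,\bt)$. Assume that $a_0$ is primitive. Then one of the following holds:
\begin{enumerate}
\item $a_1$ is primitive;
\item $V=W\oplus\F z$ is a direct sum of algebras, $z$ is an idempotent, $a_1=b+z$, and $W$ is generated by the primitive axes $a_0$ and $b$;
\item $\bt=\frac13$ and $V$ is a quotient of the $5$-dimensional algebra $Q_2(\frac13)\oplus\F$, with $a_0=\bd_1$ and $a_1=\mathbf 1-\bs_1$;
\item $\bt=\frac14$ and $V$ is a quotient of the $4$-dimensional Jordan algebra $J_0$;
\item $\bt=\frac14$ and $V$ is a quotient of the $8$-dimensional algebra $J(\delta)$, for some $\delta\in\F$.
\end{enumerate}
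\end{theorem}

The algebras in (1), and hence those in (2), are listed in~\cite{FMS}. All five cases occur. As a consequence, a bound of Sakuma type holds for a primitive axis paired with an arbitrary one.

\begin{cor}\label{sakuma}
Let $a$ and $b$ be axes of Monster type $(2\bt,\bt)$ in a commutative algebra of characteristic $0$, with $a$ primitive. Then $a$ and $b$ generate a subalgebra of dimension at most $9$, and the product of their Miyamoto involutions has order $1$, $2$, $3$, $4$ or $6$.
\end{cor}

The remaining primitivity assumption cannot be removed. The classification breaks down as soon as both $1$-eigenspaces have dimension $2$.

\begin{theorem}\label{wild}
Let $\F$ have characteristic other than $2$, let $\bt\in\F\setminus\{0,1,\frac12\}$, and let $C$ be any commutative $\F$-algebra of at most countable dimension. Then $C$ is an ideal of an algebra generated by two axes of Monster type $(2\bt,\bt)$ whose $1$-eigenspaces have dimension $2$.
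\end{theorem}

Our proof of Theorem~\ref{main} also works in all sufficiently large characteristics. In each characteristic $p>7$ it works for all but at most eleven values of $\bt$ (Remark~\ref{charp}). We do not settle the remaining cases in positive characteristic.

Section~\ref{basics} contains the definitions and the examples. In Section~\ref{relations} we derive the relations on which the proof rests. As in~\cite{FMS}, we use the fact that the orbit of $a_0$ under the Miyamoto group generates a symmetric primitive subalgebra, so that this orbit has $1$, $2$, $3$, $4$ or $6$ elements. No such information is available for the orbit of $a_1$. Orbits of length $1$ and $2$ are treated in Section~\ref{two} and those of length $3$ in Section~\ref{three}. In Section~\ref{end} we exclude the lengths $4$ and $6$ and prove Theorem~\ref{main}. Theorem~\ref{wild} is proved in Section~\ref{last}.

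\section{Basics}\label{basics}

All algebras are commutative unless stated otherwise. Let $\al,\bt\in\F\setminus\{0,1\}$ be distinct. An {\it axis of Monster type} $(\al,\bt)$ in $V$ is a non-zero idempotent $a$ such that $V=V_1\oplus V_0\oplus V_\al\oplus V_\bt$, where $V_\lm$ is the $\lm$-eigenspace of $\ad_a$, and
$$(V_1+V_0)V_\lm\subseteq V_\lm\ \mbox{ for all }\lm,\qquad V_\al V_\al\subseteq V_1+V_0,$$
$$V_\al V_\bt\subseteq V_\bt,\qquad V_\bt V_\bt\subseteq V_+:=V_1+V_0+V_\al .$$
In particular $V_1V_0=0$. The axis is {\it primitive} if $V_1=\F a$. Its {\it Miyamoto involution} is the automorphism that fixes $V_+$ pointwise and negates $V_\bt$. From now on $\al=2\bt$, so $\bt\notin\{0,1,\frac12\}$.

Let $V$ be generated by the axes $a_0$ and $a_1$. We index their images under the Miyamoto group as $a_i$, $i\in\Z$, so that the Miyamoto involution $\tau_i$ of $a_i$ maps $a_j$ to $a_{2i-j}$. Then $\rho:=\tau_1\tau_0$ maps $a_j$ to $a_{j+2}$. We write $V^i_\lm$ for the eigenspaces of $a_i$. A vector is {\it invariant} if it is fixed by $\tau_0$ and $\tau_1$. Quotient maps are always understood to respect the two generators.

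We need the following part of the classification of the symmetric primitive algebras (\cite[Section~5]{FMS} and~\cite{Yabe}; see also~\cite{MM}).

\begin{theorem}\label{sym}
Let $\F$ have characteristic $0$ or greater than $7$. Let $E$ be generated by two primitive axes $b_0,b_1$ of Monster type $(2\bt,\bt)$ that are interchanged by an automorphism. Let $n$ be the number of distinct axes $b_i$, and let $\lm b_0$ be the projection of $b_1$ on the $1$-eigenspace of $b_0$. Then one of the following holds:
\begin{enumerate}
\item $n\le2$;
\item $n=3$, $E$ is spanned by the three axes and $b_0b_1$, and $E$ is a quotient either of $3C(\bt)$, with $\lm=\frac\bt2$, or of $3A(2\bt,\bt)$, with $\bt\ne\frac14$ and $\lm=\frac{\bt(9\bt-2)}{2(4\bt-1)}$;
\item $n=4$, the four axes are linearly independent, and either $\lm=\bt$ and $b_0b_2=0$, or $4\bt^2+2\bt=1$ and $\lm=\bt+\frac14$;
\item $n=6$, the six axes are linearly independent, and $\lm=\bt$.
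\end{enumerate}
\end{theorem}

Here $3C(\eta)$ has a basis of idempotents $b_0,b_1,b_2$, with $b_ib_j=\frac\eta2(b_i+b_j-b_l)$ for $\{i,j,l\}=\{0,1,2\}$.

The algebra $Q_2(\bt)$ of~\cite{DM} has a basis of primitive axes $\bs_1,\bs_2,\bd_1,\bd_2$, with
$$\bs_1\bs_2=0,\quad \bd_1\bd_2=\bt(\bd_1+\bd_2-\bs_1-\bs_2),\quad \bs_i\bd_j=\bt\bs_i+\tfrac\bt2(\bd_j-\bd_{3-j}).$$
The eigenvalues of $\bs_1$ are $1,0,0,\bt$. The algebra $Q_2(\frac13)\oplus\F$ has an identity $\mathbf 1$, and $\mathbf 1-\bs_1$ is an axis of Monster type $(\frac23,\frac13)$ with eigenvalues $1,1,1,0,\frac23$. The subalgebra generated by $\bd_1$ and $\mathbf 1-\bs_1$ contains $\bs_1-\bs_2$ and its square $\bs_1+\bs_2$, so it is the whole algebra.

Next consider the non-unital, non-commutative associative algebra generated by two idempotents $c,a$, subject to one of the relations
$$cac=0,\qquad\mbox{or}\qquad (cac-\tfrac14c)^2=\delta c .$$
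Its elements fixed by reversal of words form a Jordan algebra under $\frac12(uv+vu)$, generated by $c$ and $a$ (compare~\cite{RS}). By the Peirce decomposition, $c$ and $a$ are axes of Monster type $(\frac12,\frac14)$ with trivial $\frac14$-eigenspace.

For the first relation this Jordan algebra has basis $c$, $a$, $ca+ac$, $aca$. We call it $J_0$, and we set $a_0:=c$ and $a_1:=a$.

For the second relation we get a Jordan algebra $J$ with basis
$$c,\quad a,\quad cac,\quad aca,\quad acaca,\quad ca+ac,\quad caca+acac.$$
Set $v:=cac-\frac14c$ and define $\chi\colon J\to\F$ by $cuc\in\chi(u)c+\F v$. Let
$$J(\delta):=J\oplus\F d,\qquad d^2:=c,\quad ud:=\chi(u)d\ \ (u\in J),\qquad a_0:=\hf(c+d),\quad a_1:=a .$$
Since $\chi(a)=\frac14$, $a_1$ is an axis with $\frac14$-eigenspace $\F d$. The eigenspaces of $a_0$ for $1,0,\frac12,\frac14$ are
$$\F a_0,\qquad \F(c-d)+\{u\in J\mid \ad_cu=0\},\qquad \F v,\qquad \{u\in J\mid \ad_cu=\hf u\}.$$
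The fusion law follows from the Peirce rules together with $dv=0$ and $v^2=\delta c$. So $a_0$ is a primitive axis. As $a_2=\frac12(c-d)$, the axes $a_0$ and $a_1$ generate $J(\delta)$.

\section{The fundamental relations}\label{relations}

In Sections~\ref{relations}--\ref{end}, $\F$ has characteristic $0$ and {\it the product of every algebra is multiplied by $1/\bt$}. We keep the names of the axes and of their eigenspaces. Set
$$m:=\tfrac1\bt-1,\qquad k:=\hf(m-1),\qquad N_i:=\ad_{a_i}-1 .$$
Then $a_i^2=(m+1)a_i$, and the scalars $k$, $k+1$ and $m=2k+1$ are non-zero.

Let $P_i,U_i,A_i$ be the projections on $V^i_1,V^i_0,V^i_\al$, and let $\pi_i=\frac12(1+\tau_i)$ be their sum. Then
$$N_i=mP_i-U_i+A_i .$$
So $N_i$ kills $V^i_\bt$ and is injective on $V^i_+$. By the fusion law, $\omega_i:=1-2A_i$ is an automorphism of $V^i_+$. Define
$$s_{ij}:=a_ia_j-a_i-a_j,\qquad g_{ij}:=(m^2-1)P_ia_j-2ka_i\in V^i_1 .$$
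Decomposing $a_j$ into eigenvectors gives the following formulas, which we use constantly:
\begin{equation}\label{basic}
N_ia_j=s_{ij}+a_i,\quad N_is_{ij}=\pi_ia_j-a_i+g_{ij},\quad 2A_ia_j=s_{ij}+\pi_ia_j-\tfrac1{2k}g_{ij}.
\end{equation}
In particular $s_{ij}$ is fixed by $\tau_i$ and $\tau_j$. Hence
$$s:=s_{01},\qquad\sg:=s_{02},\qquad\sg':=s_{-1,1},\qquad r:=2s^2+(m+3)s$$
are invariant. We also set
$$t:=s_{03},\quad K:=\ad_s+1,\quad g_i:=g_{i,i+1},\quad g:=g_1,\quad p:=P_1a_0,$$
$$c_j:=\pi_0a_j,\quad v_j:=A_0a_j,\quad c'_j:=\pi_1a_{1+j},\quad v'_j:=A_1a_{1+j}.$$
Note that $Ka_i=s+\frac12(a_{i-1}+a_{i+1})+g_i$.

The first four lemmas do not use primitivity, so they hold for any pair of axes, in either order. The first assertion below is Seress' lemma, and the proof of Lemma~\ref{gen} is a form of the resurrection principle of~\cite{IPSS}.

\begin{lemma}\label{fus}
\begin{enumerate}
\item If $u\in V^i_1+V^i_0$, then $\ad_u$ commutes with $N_i$, and $s_{ij}u+u=N_iN_ju$.
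\item If $u,u'\in V^i_+$, then $P_i(u\cdot N_iu')=P_i(u'\cdot N_iu)$ and
$$A_i(u\cdot N_iu'+u'\cdot N_iu)=(m+1)(P_iu\cdot A_iu'+P_iu'\cdot A_iu).$$
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\ad_u$ preserves every eigenspace of $a_i$, and $s_{ij}=(mP_i-U_i+A_i)a_j-a_i$. Both sides of the formula equal $(mP_ia_j+A_ia_j)u-mu$ if $u\in V^i_1$. Both equal $(A_ia_j-U_ia_j)u+u$ if $u\in V^i_0$. For (2), decompose $u$ and $u'$ into eigenvectors and apply the fusion law.
\end{proof}

\begin{lemma}\label{gen}
We have
$$N_1\sg=\sg'-r+2(N_1+\pi_1)g_0-a_1+c'_2\quad\mbox{and}\quad g_1v'_1=k(v'_2+2A_1g_0).$$
\end{lemma}
\begin{proof}
Since $s-c'_1\in V^1_1+V^1_0$, Lemma~\ref{fus}(1) gives $Ks=Kc'_1+N_1N_0(s-c'_1)$. Here
$$Kc'_1=s+\hf(a_1+c'_2)+\pi_1g_0,\qquad N_0(s-c'_1)=c_1+g_0-\hf\big((m+3)a_0+\sg\big),$$
and $2N_1c_1=(m+1)a_1+\sg'$. As $r=2Ks+(m+1)s$, the first formula follows.

Next, $c'_1\cdot N_1c'_1=Kc'_1+s+a_1$. By Lemma~\ref{fus}(2),
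$$2v'_1+\hf v'_2+A_1g_0=(m+1)pv'_1=\tfrac1{2k}g_1v'_1+2v'_1.\qedhere$$
\end{proof}

\begin{lemma}\label{period}
Suppose $a_{2n}=a_0$, and set $w_i:=\frac12(a_i-a_{i+2n})$ for odd $i$. Then $w_{i+2}=-w_i$. If $n$ is even, then $w_i=0$.
\end{lemma}
\begin{proof}
Since $\tau_{2n}=\tau_0$, we have $a_{i+4n}=a_i$, and so $w_{i+2n}=-w_i$. Also $s_{0,2n-1}=s_{2n,2n-1}=s$, whence $N_0c_{2n-1}=N_0c_1$. Thus $c_{2n-1}=c_1$, that is, $w_1=-w_{-1}$. Applying $\rho$ gives the first claim. The second follows from $-w_i=w_{i+2n}=(-1)^nw_i$.
\end{proof}

\begin{lemma}\label{gamma}
Suppose $a_2=a_0$ and $a_{-1}=a_1$. Then $\Gamma:=\ad_{s-a_0-a_1}+m+3$ commutes with $N_0$ and $N_1$. Moreover $\Gamma a_i=g_i$, $\,2\Gamma v_1=g_0v_1$ and $(k-1)\Gamma v_1=0$.
\end{lemma}
\begin{proof}
For $i=0,1$ the vector $s-a_0-a_1$ lies in $V^i_1+V^i_0$, and $\Gamma a_i=g_i$ by~(\ref{basic}). Hence $g_0v_1=A_0(a_1\cdot\Gamma a_0)=2\Gamma v_1$. On the other hand, Lemma~\ref{gen} gives $g_0v_1=2kA_0g_1=2k\Gamma v_1$.
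\end{proof}

{\it From now on $a_0$ is primitive.} Let $M$ be the smallest subspace that contains $a_0,a_1$ and is invariant under $N_0,N_1$. Since $\tau_i$ is a polynomial in $N_i$, $M$ contains all $a_i$, $s_{ij}$ and $g_{ij}$. If $z\in V^0_0\cap V^1_1$, then $zM\subseteq\F z$ by Lemma~\ref{fus}(1).

\begin{lemma}\label{split}
Suppose $V=M$ and $V^1_1=\langle a_1,z\rangle$, where $a_0z=0$ and $z^2=\lm z$ with $\lm\neq0$. Then claim (1) or (2) of Theorem~\ref{main} holds.
\end{lemma}
\begin{proof}
We may assume $z\notin\F a_1$ and $\lm=m+1$. Set $b:=a_1-z$ and write $uz=\varphi(u)z$. Then $\varphi=\varphi U_0=\varphi P_1$. By the fusion law, distinct eigenspaces of $a_0$, or of $a_1$, are orthogonal for the form $\varphi(uu')$. So $N_0$ and $N_1$ are self-adjoint. The radical of the form contains $a_0$ and $b$, and these generate $W:=\ker\varphi$ under $N_0,N_1$. Hence $W$ is an ideal and $V=W\oplus\F z$.
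\end{proof}

Define $\ell\colon V\to\F$ by $(m+1)P_0u=\ell(u)a_0$, and set $h_j:=\ell(a_j)-1$ and $h:=h_1$. Then $g_{0j}=2kh_ja_0$. Writing $\omega:=\omega_0$, we have, for $u\in V^0_+$,
$$\omega u=\ell(u)a_0-N_0u,\qquad \omega c_j=h_ja_0-s_{0j},\qquad 2v_j=s_{0j}+c_j-h_ja_0 .$$
Finally set
$$\ka:=2kh,\quad \ep:=(m-2)h,\quad \mu:=(m-3)hh_2,\quad \theta:=2\ell(g)+h_2-4h^2,$$
$$B:=1+4\ka-2h_2,\qquad C:=2\ep+h-h_3-2\mu,$$
$$\bar v:=v'_2+2\ka v'_1,\qquad H:=4hs+2h(a_1+c'_2)+(\theta-\hf)c'_1-\hf c'_3 .$$
The next relations replace those of~\cite[Section~3]{FMS}.

\begin{proposition}
The following identities hold:
\begin{align}
N_1\sg&=\sg'-r+2\ka(s+a_1+c'_1)-a_1+c'_2,\label{Nsg}\\
(N_0+\pi_0)g&=2h(s+c_1)-\hf(\sg+c_2)+\hf\theta a_0,\label{Ng}\\
N_0\sg'&=-r+4h(s+c_1)+(\theta-1)a_0,\label{Nsp}\\
2(r-\sg')&=t+c_3+2\ep(\sg+c_2)+B(s+c_1)+Ca_0,\label{R}\\
2gp&=g-\pi_1g_{-1}-\sg+H-2k\bar v,\label{gp}\\
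P_1(r-\sg)&=-\pi_1g_{-1}-\sg+H-2k\bar v.\label{X}
\end{align}
Moreover $gv'_1=k\bar v$, $\;U_1(r-\sg)=0$ and $A_1(r-\sg)=2\bar v-2A_1\sg$.
\end{proposition}
\begin{proof}
Since $g_0=\ka a_0$, Lemma~\ref{gen} gives~(\ref{Nsg}) and $gv'_1=k\bar v$. Applying $U_1$ and $A_1$ to~(\ref{Nsg}) gives the last two assertions. With the generators interchanged, the second formula of Lemma~\ref{gen} reads $2A_0g=4hv_1-v_2$, which is~(\ref{Ng}). The first formula then becomes~(\ref{Nsp}).

By~(\ref{basic}) and~(\ref{Nsg}),
\begin{align*}
c_2\cdot\omega c_1&=h(\sg+a_0+c_2)-s-\hf(c_1+c_3)-(\ka-1)c_2,\\
c_1\cdot\omega c_2&=h_2(s+a_0+c_1)+r-\sg-\sg'-2\ka s-(2\ka-\hf)c_1-\ka(a_0+c_2)-\hf c_3.
\end{align*}
The automorphism $\omega$ maps the first vector to the second. This is~(\ref{R}).

We have $gp+k\bar v=gc'_1=g+\pi_1N_0g$, so~(\ref{gp}) follows from~(\ref{Ng}). Finally,
$$c'_2\cdot N_1c'_1-c'_1\cdot N_1c'_2=\pi_1g_{-1}-\pi_1N_0\sg'-\hf(c'_1-c'_3)=\pi_1g_{-1}+r-H,$$
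and $P_1$ kills this vector by Lemma~\ref{fus}(2). Applying $P_1$ to~(\ref{gp}) therefore gives $2gp=g+P_1(r-\sg)$. This proves~(\ref{X}).
\end{proof}

Let $E$ be the subalgebra generated by $a_0$ and $a_2$, and let $n$ be the number of {\it even axes} $a_{2i}$. As $\tau_1$ interchanges $a_0$ and $a_2$, Theorem~\ref{sym} applies to $E$, with $\lm=\bt(1+h_2)$.

\section{The case of one or two even axes}\label{two}

In this section $n\le2$. By Lemma~\ref{period}, $a_{i+4}=a_i$ for all $i$, so $\tau_0$ and $\tau_1$ commute. Set
$$e:=c'_1=c'_3,\qquad f:=c_1=c_3,\qquad d:=a_0-e,\qquad w:=a_1-f,\qquad x:=2h .$$
Then $e$ and $f$ are invariant, $t=s$, $c_2=a_2$ and $c'_2=a_{-1}$. Also $\ka=kx$, $2\ep=(2k-1)x$ and $\mu=(k-1)xh_2$. Equation~(\ref{R}) becomes
\begin{equation}\label{R2}
r=\sg'+(1+2\ka-h_2)(s+f)+\ep(\sg+2e)-\mu a_0 .
\end{equation}
As $r$ is invariant, $\mu d=0$. Equations~(\ref{Nsg}) and~(\ref{X}) now give
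\begin{gather}
N_1\sg=-\ep\sg+(h_2-1)(s+f)+(x+\mu)e+(2\ka-2)w,\label{Nsg2}\\
g_{-1}+r-2x(s+f)-(\theta-1)e+(m-3)\bar v+2A_1\sg=0.\label{X2}
\end{gather}

We shall use the following remark several times. Suppose that the products of $q$ vectors spanning $V$ are linear combinations of these vectors, with coefficients depending only on certain parameters. If some $q$-dimensional example has the same parameters, then $V$ is a quotient of that example.

\begin{lemma}\label{jordan}
Suppose $d=w=0$. Then claim (1), (2) or (4) of Theorem~\ref{main} holds, and $(k-1)hv_1=0$. If $h=0$, then $V$ is a quotient of $3C(2\bt)\oplus\F z$, with $a_0=b_0$, $a_1=b_1+z$, $s=-b_2-z$ and $g=-2kz$.
\end{lemma}
\begin{proof}
By Lemma~\ref{gamma}, $\Gamma v_1=\ka v_1$, so $(k-1)hv_1=0$. Set $u:=g-\ka a_1=(\Gamma-\ka)a_1$. Then $a_0u=a_1\cdot(\Gamma-\ka)a_0=0$. Hence $pu=P_1(a_0u)=0$, that is, $u^2=-(m^2-1)(1+h)u$.

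Together with~(\ref{basic}) and~(\ref{R2}), this expresses all products of $a_0,a_1,s,u$ in terms of $k$ and $h$. So these vectors span $V$, and $V^1_1=\langle a_1,u\rangle$. If $h\ne-1$, Lemma~\ref{split} applies. If $h=-1$ and $k\neq1$, then $v_1=0$, so $a_0a_1=0$ and (1) holds. The $4$-dimensional algebra $J_0$ has $(k,h)=(1,-1)$, and $3C(2\bt)\oplus\F z$ has $h=0$. This gives the remaining assertions.
\end{proof}

\begin{table}[h]
$$\begin{array}{c||c|c|c|c|c||c|c}
\mbox{row}&k&x&y&h_2&\theta&Z&Z'\\ \hline
1&k\ne1&0&0&-1&-1&0&0\\
2&k\ne1&0&-1&-1&-m&k&-1\\
3&\mbox{any}&-1&0&0&-1&-1&k\\
4&k^2+k=1&k+1&k+1&0&1&k&k\\
5&1/2&3&2&2&-2&2&1/2\\
6&1/2&2&3&0&2&1/2&2
\end{array}$$
\caption{Parameters, with $Z:=x-ky$ and $Z':=y-kx$}\label{tab}
\end{table}

\begin{lemma}\label{w0}
If $w=0\ne d$, then $k,x,h_2,\theta$ are as in row $6$ of Table~\ref{tab}.
\end{lemma}
\begin{proof}
Here $a_1$ and $g$ are invariant, $\sg'=2ka_1$ and $\mu=0$. For invariant $u$, the component of $N_0u$ negated by $\tau_1$ is $ud$. So $a_1,s,e,\sg,\sg',g$ act on $d$ as the scalars
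$$1,\quad\ka-1,\quad k+1,\quad 2kh_2-2,\quad\theta-1,\quad\hf(\theta+1).$$
Thus $\theta=m$. By~(\ref{basic}) and~(\ref{Nsg2}), the vectors $N_1g$, $N_1\sg$, $N_1(s+a_1)$, $N_1e$ act on $d$ as $m(k+1)$, $2\ka$, $2m$, $\ka$. By Lemma~\ref{fus}(1), $Ku=N_0N_1u$ for
$$u:=(N_0-1)g=-2g-\hf\sg+x(s+a_1)+ke+(k+1)d.$$
Comparing the components negated by $\tau_1$ gives $(k+1)\ka=-2m(k+1)-\ka+2mx+k\ka$, that is, $x=m$. In particular $h\neq0$ and $(k-1)h_2=0$.

By~(\ref{Nsp}), $r-\sg'=2(x-k)(s+a_1)$. Substitute this in~(\ref{R2}) and apply $\ell$, using $\ell(s+a_1)=(m+1)h$ and $\ell(\sg+2e)=(m+1)(1+h_2)$. We get $(1-k)x=2k$, that is, $(2k-1)(k+1)=0$.
\end{proof}

\begin{lemma}\label{eqs}
Set $Y:=K/k$ and $\Theta:=\frac12(\theta+1)$. The following equations hold when both sides are applied to $w$:
\begin{enumerate}
\item[(a)] $\Theta=kY(kY+k+1-x)$;
\item[(b)] $(2-2k)Y^2+(1-2k-h_2)Y+(2k-1)x^2+(2k-2)x-1-h_2-\mu/k=0$;
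\item[(c)] $(k-1)Y+h_2+(1+x)(2k^2x-x+1)+\Theta(1/k-1-x)=0$;
\item[(d)] $(2kx-1-h_2)Y=x^2-1-h_2$, provided $d\ne0$;
\item[(e)] $Y(Y^2-kxY-1)=0$, provided $k\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $[u]$ for the component of $u$ that is negated by $\tau_0$ and fixed by $\tau_1$. For invariant $u$ we have $[N_1u]=uw$. Thus $[g]=Kw=-[g_{-1}]$ and
$$ew=w,\qquad (s+f)w=(K+k)w,\qquad \sg w=(2\ka-2)w.$$
Set $q:=\sg'w+(m+1)w$. By~(\ref{basic}), $[g_{1,-1}]=q-2kw$ and $4k[\bar v]=-q-2\ka Kw$.

By Lemma~\ref{fus}(1), $Kg=N_1(eg-g)=m(gp-g)+k\bar v$. By~(\ref{gp}), $[gp-g]=-k[\bar v]$. Hence $K^2w=-2k^2[\bar v]$, which gives
\begin{equation}\label{q}
q=2k(Y^2-kxY)w .
\end{equation}
Since $U_1(r-\sg)=0$, we have $2kP_1(r-\sg)=(N_1-1)(r-\sg)$. So~(\ref{X}) yields
$$rw=(2K^2+2kK+2\ka-2)w .$$
Multiplying~(\ref{R2}) by $w$ and using~(\ref{q}), we obtain (b).

Set $\Lambda(u):=[N_1N_0u]$. Then $\Lambda$ kills $V^0_\bt$, and
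$$\Lambda(\sg)=2kh_2w,\qquad\Lambda(s)=\Lambda(e)=(k+\ka)w,\qquad\Lambda(f)=Kw .$$
By Lemma~\ref{fus}(1), $\Lambda(u)=K[u]$ for all $u\in V^1_1+V^1_0$. We apply this four times.

The choice $u=\sg'-a_{-1}$ gives $\Lambda(\sg')=2Kw$. By~(\ref{Nsp}), also $\Lambda(\sg')=-rw+2x(K+k)w+(\theta-1)w$. This proves (a).

The choice $u=(N_1-1)\sg$ gives (d), by~(\ref{Nsg2}) and $\mu=0$.

By~(\ref{gp}) and~(\ref{basic}), $V^1_1$ contains
$$u=\sg-2x(s+f)-(\theta-1)e+k(\sg'+a_{-1})+2k\ka(s+e)-2Kw .$$
This choice gives $kY^2+(2k-x)Y+h_2+(1+x)(2k^2x-x+1-\Theta)=0$ on $w$. Eliminating $Y^2$ by (a), we get (c).

Finally let $k\ne1$, and let $\Gamma$ be the operator of Lemma~\ref{gamma} for the pair $(a_1,a_{-1})$. Then $\Gamma v'_2=0$, $A_1w=-\frac12v'_2$ and $\Gamma w=q-2kw$. So we may take $u=q-2kw$, and (e) follows from~(\ref{q}).
\end{proof}

\begin{proposition}\label{params}
Suppose $w\ne0$. Then one of the following holds:
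\begin{enumerate}
\item[(i)] $Yw=yw$, and the parameters are as in one of the rows $1$--$5$ of Table~\ref{tab};
\item[(ii)] $d=0$, $Yw=0$ and $(k,x,h_2,\theta)=(\frac12,3,2,-1)$;
\item[(iii)] $(k,x,h_2)=(1,0,-1)$.
\end{enumerate}
Moreover $d=0$ exactly in row $5$ and in (ii), and $v_2=0$ in rows $1$, $2$ and $5$.
\end{proposition}
\begin{proof}
We refer to the equations of Lemma~\ref{eqs} by their letters. If $k=1$ and $h_2=-1$, then (b) gives (iii). Otherwise (b) or (c) shows that $Yw=yw$ for some $y\in\F$, and (a) determines $\theta$.

Suppose $d=0$. Then $\sg=2ka_0$ and $h_2=m$. From $\sg w=(2\ka-2)w$ we get $kx=k+1$, and (b) reduces to $y((k-1)y+2k)=0$. If $y\ne0$, then $k\neq1$, and (e) gives $(k+1)^2(2k-1)=0$. This is row $5$. If $y=0$, then $\Theta=0$, and (c) gives $m(k+1)^2(2k-1)=0$. This is (ii). From now on $d\ne0$, so $\mu=0$.

Suppose $k=1$ and $h_2\ne-1$. By (b), $x^2=(1+h_2)(1+y)$. Then (d) gives $y(x-1-h_2)=0$. If $x=1+h_2$, then $\Theta=y=x-1$, and (c) reads $4x=0$, a contradiction. So $y=0$ and $x^2=1+h_2\ne0$. Now (c) reads $2x(x+1)=0$, and we are in row $3$.

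Suppose $k\ne1$. Lemma~\ref{jordan}, applied to $(a_0,a_2)$, gives $h_2v_2=0$. If $h_2\ne0$, then $a_2\in V^0_1+V^0_0$. As $a_0$ and $a_2$ are distinct and primitive, this forces $a_0a_2=0$ and $h_2=-1$. Then $x=0$, and (b) gives $y(y+1)=0$. These are rows $1$ and $2$. So let $h_2=0$. If $y=0$, then (d) and (b) give $x=-1$, which is row $3$.

If $y\ne0$, then (e) and (d) give
$$kxy=y^2-1,\qquad x^2=(2y+1)(y-1).$$
If $x=0$, then $y=1$, (b) gives $k=\frac12$, and the left hand side of (c) is $\frac32$, a contradiction. So $x\ne0$, and with $\lm:=x/(y-1)$ we get
$$x=\frac{3\lm}{\lm^2-2},\qquad y=\frac{\lm^2+1}{\lm^2-2},\qquad k=\frac{2\lm^2-1}{\lm(\lm^2+1)} .$$
The left hand side of (b) is then
$$\frac{2(\lm^2-3\lm+1)F(\lm)}{\lm(\lm^2+1)(\lm^2-2)^2},\qquad F(\lm):=\lm^5-4\lm^4-7\lm^3+4\lm^2+\lm-1 .$$
If $\lm^2-3\lm+1=0$, then $x=y$, $x^2=x+1$ and $kx=1$. This is row $4$.

It remains to exclude $F(\lm)=0$. Modulo $2$, $F$ is the product of the irreducible polynomials $\lm+1$ and $\lm^4+\lm^3+1$. As $F(\pm1)\ne0$, $F$ is irreducible over $\mathbb Q$. With $\Theta$ given by (a), the left hand side of (c) is an integral polynomial in $\lm$ divided by powers of $\lm$, $\lm^2+1$ and $\lm^2-2$. At $\lm=2$ we have $(x,y,k,\Theta)=(3,\frac52,\frac7{10},\frac{63}{80})$, and its value is $\frac{197}{200}$. Since $F(2)=-71$, $F$ does not divide the numerator. So (c) fails at every root of $F$.
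\end{proof}

\begin{proposition}\label{rows}
In each row of Table~\ref{tab}, claim (1) or (2) of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
The vector $z:=g-kya_1$ is invariant, so it lies in $V^1_1\cap V^{-1}_1$. Set $\nu:=a_0z$. In every row $\theta=2ky+h_2-Zx$, and $\theta=2ky-1$ if $d\ne0$. So~(\ref{Ng}) shows that $\nu$ is invariant and that
$$\nu=2Zv_1-v_2\in V^0_\al .$$
In particular $\ell(z)=0$. We also have $\nu=ez=\nu_\al+z'$, where
$$\nu_\al:=zv'_1=k(v'_2-2Z'v'_1)\in V^1_\al,\qquad z':=pz=(1+\tfrac y2)z+\frac{z^2}{m^2-1}\in V^1_1 .$$
Both $z'$ and $\nu_\al$ are invariant. Note that $zv'_2=A_1(za_{-1})=0$, and likewise $z'v'_2=0$.

We first show that $\nu=0$. This is clear in row $1$. Assume $\nu\neq0$, and set $u:=z-\frac12\nu$ and $\nu':=A_0z'$. Then $a_0u=a_2u=0$ and $a_2\nu=2\nu$, so $v_2u=v_2\nu=0$. From $f\nu=2\nu+2kz'$ we get
$$v_1\nu=(1-A_0)(f\nu)=2k(z'-\nu'),\qquad v_1u=A_0(fu)=k(\nu-\nu').$$
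Therefore
$$\nu^2=4kZ(z'-\nu'),\qquad A_0(z^2)=u\nu=2kZ(\nu-\nu').$$
Applying $A_0$ to the formula for $z'$ gives $(m+1+Z)\nu'=\big((k+1)(1+\frac y2)+Z\big)\nu$. If $m+1+Z=0$, then $y=2$; but then we are in row $5$, where $m+1+Z=5$. So
$$2\nu'=\gamma\nu,\qquad \gamma:=1+\frac{(k+1)y+Z}{m+1+Z},$$
and $z\nu=2kZ((1-\gamma)\nu+z')$. As $A_1(z\nu)=z\nu_\al=-2kZ'\nu_\al$, we obtain
$$\big(Z'(m+1+Z)-Z((k+1)y+Z)\big)\nu_\al=0 .$$
In rows $2$--$6$ the coefficient is $-2(k+1)$, $(2k-1)(k+1)$, $1-k$, $-\frac{15}2$, $\frac92$, respectively. Hence $\nu_\al=0$, except possibly in row $3$ with $k=\frac12$.

In that case $\gamma=\frac12$ and $\nu^2=\frac12\nu-2z'$. Thus $\ell(z')=\frac1{12}\ell(\nu^2)=-\frac16\ell(z')$, so $\ell(z')=0$ and $a_0z'=\frac12\nu$. It follows that $z'v'_1=\frac12\nu_\al$ and $z'\nu_\al=-\frac14\nu_\al$. Then $\frac12\nu_\al=A_1(\nu^2)=2z'\nu_\al=-\frac12\nu_\al$, and again $\nu_\al=0$.

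Hence $\nu=z'=\nu'$. This gives $\gamma=2$ and $y=2$, so we are in row $5$. There $\sg=e=a_0$, $v'_2=v'_1$ and $\nu=4v_1$. Equations~(\ref{R2}) and~(\ref{X2}) give $\sg'=5s+2f-5a_0-2z$, whence $A_0\sg'=3v_1$. But~(\ref{Nsp}) and~(\ref{R2}) give $A_0\sg'=4v_1$. So $\nu=0$, a contradiction.

Thus $\nu=\nu_\al=z'=0$. As $y\ne-2$, we have $z^2=\lm z$ with $\lm\ne0$. The relation $\nu=0$ reads
\begin{equation}\label{nu}
\sg+a_2=2Z(s+f)+(\theta-2ky)a_0 .
\end{equation}
The relation $\nu_\al=0$ shows that the invariant vector $\xi:=\sg'+2f-2Z'(s+e)$ lies in $V^1_1$. By~(\ref{Nsp}) and~(\ref{R2}),
\begin{align*}
a_0\xi={}&(2x+1-2\ka+h_2-2Z')(s+f)-(\ep+Z')(\sg+a_2)\\
&+\big(\theta+1+\mu-\ep-Z'(2\ka+m)\big)a_0 .
\end{align*}
In rows $1$, $3$, $4$ this vanishes by~(\ref{nu}). In rows $2$ and $5$ it vanishes because $v_2=0$ and hence $v_1=0$. So in rows $1$--$5$ we have $0=p\xi=(1+\frac y2)\xi+z\xi/(m^2-1)$, and $\xi\in\F z$. In row $6$, $a_{-1}=a_1$ and $\sg'=2ka_1$.

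In all rows, therefore, the span of $a_{-1},a_0,a_1,a_2,s,z$ contains $\sg$ and $\sg'$. By~(\ref{R2}) it contains $s^2$. So it is a subalgebra and equals $V$. Its image under $P_1$ is $\langle a_1,z\rangle$, and Lemma~\ref{split} applies.
\end{proof}

\begin{proposition}\label{exc}
In cases (ii) and (iii) of Proposition~\ref{params}, claims (3) and (5) of Theorem~\ref{main} hold, respectively.
\end{proposition}
\begin{proof}
In case (ii), $g$ is invariant, and $q=0$ by~(\ref{q}). With $\Gamma$ as in the proof of Lemma~\ref{eqs}(e), we have $\Gamma w=-w$, so $v'_2=-\Gamma v'_2=0$. Then~(\ref{X2}) gives
$$\sg'=\tfrac92(s-a_0)+4f-\tfrac32g .$$
All products of $a_0,a_1,a_{-1},s,g$ are now determined. Indeed, $a_0g$ is given by~(\ref{Ng}), $s^2$ by~(\ref{R2}), $sg$ by Lemma~\ref{fus}(1), $g^2$ by~(\ref{gp}), and the others by~(\ref{basic}). The example $Q_2(\frac13)\oplus\F$ has $d=0\ne w$ and $\dim V^1_1=3$. By Proposition~\ref{rows} it is not in row $5$, so it is in case (ii). Claim (3) follows.

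In case (iii), (\ref{Nsg2}) reads $N_1(\sg+2e)=0$. With~(\ref{R2}) and~(\ref{X2}) we get
$$\sg=-2e,\qquad r=\sg'+2(s+f),\qquad \sg'=(\theta+1)e-2f-g_1-g_{-1}.$$
Let $S$ be the span of the eight vectors $a_{-1},a_0,a_1,a_2,s,g_1,g_{-1},g_{1,-1}$. By~(\ref{q}) and Lemma~\ref{eqs}(a), $g_{-1,1}=g_{1,-1}-2q+4w$ is a known element of $S$. So $\tau_0$ and $\tau_1$ preserve $S$. We show that all products of the eight vectors lie in $S$ and depend only on $\theta$.

The action of $N_1$ is given by~(\ref{basic}) and the formula for $\sg'$. The action of $N_0$ on the first seven vectors is given by~(\ref{basic}) and~(\ref{Ng}). Since $a_0(\sg'+2f)=(\theta+1)a_0$, Lemma~\ref{fus}(1) yields
$$K(\sg'-a_{-1})=N_1N_0(\sg'-a_{-1}),\qquad N_0N_1(\sg'+2f)=K(\sg'+2f).$$
The first equation determines $K\sg'$, and the second then determines $N_0g_{1,-1}$. Multiplication by $s$ now follows from the formula for $r$ and Lemma~\ref{fus}(1).

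Finally $S=(S\cap V^1_+)\oplus\F d$. For $u\in V^1_+$, Lemma~\ref{fus}(2) gives
$$P_1a_j\cdot u=P_1(a_j\cdot P_1u)+\tfrac1{m+1}A_1\big((a_j+s_{1j}+a_1)\cdot A_1u\big).$$
Taking $j=0$ determines multiplication by $g_1$, hence by $g_{-1}$ and $\sg'$. Taking $j=-1$ then determines multiplication by $g_{1,-1}$.

The algebra $J(\delta)$ is in case (iii). In it $g=4aca-2a$, $\ell=4\chi$ on $J$, and $\chi(aca)=\delta+\frac1{16}$. So $\theta=32\delta-3$. Every value of $\theta$ occurs, and claim (5) follows.
\end{proof}

\section{The case of three even axes}\label{three}

In this section $n=3$. By Theorem~\ref{sym}, either $E$ is a quotient of $3C(\bt)$ and $h_2=-\frac12$, or $m\ne3$ and $h_2=\frac1{2(3-m)}$.

We have $\rho^6=1$. Let $u^*$ be the component of $u$ in $\ker(\rho^2+\rho+1)$. The map $u\mapsto u^*$ commutes with multiplication by invariant vectors. Let $\bar e$ and $f$ be the averages of the even and of the odd axes, and set $e:=a_0^*\neq0$, $o:=a_3^*$ and $w:=a_3-c_3$. By Lemma~\ref{period}, $\rho w=-w$ and
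$$a_0=\bar e+e,\qquad c_2=\bar e-\hf e,\qquad c_3=f+o,\qquad c_1=f-\hf o .$$
If $E$ is a quotient of $3C(\bt)$, then $\sg=-\frac32\bar e$. From~(\ref{R}), (\ref{Nsg}) and~(\ref{basic}) we get
\begin{gather}
t^*=jo+j'e,\qquad j:=2\ka-h_2-\hf,\qquad j':=h_3-h-\ep+2\mu,\label{tstar}\\
\sg o=(2\ka-\tfrac32)o-\ka e,\qquad \sg e=(2kh_2-\tfrac32)e .\label{sgo}
\end{gather}
Since $\tau_3$ fixes $a_0$, Section~\ref{two} applies to the pair $(a_0,a_3)$, with $d=0$. If $w=0$, this pair satisfies Lemma~\ref{jordan}. By Proposition~\ref{params},
\begin{equation}\label{skew}
w\ne0\quad\mbox{implies}\quad m=2\ \mbox{ and }\ h_3=\tfrac32 .
\end{equation}

\begin{lemma}\label{dep}
If $o\in\F e$, then claim (1) or (2) of Theorem~\ref{main} holds.
\end{lemma}
\begin{proof}
Write $a_3=\lm a_0+\iota+w$ with $\iota$ invariant. If $\lm=0$, then $a_3=a_{-1}$, and Lemma~\ref{period}, with the generators interchanged, gives $a_4=a_0$. So $\lm\neq0$.

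Both $a_0$ and $a_3$ act as $1$ on $a_2-a_4$, and $w$ annihilates this vector. Hence $\iota e=(1-\lm)e$. The starred component of $a_3^2=(m+1)a_3$ now gives $(m-1)\lm(\lm-1)=0$. Thus $\lm=1$, $\iota e=0$ and $t^*=(m-1)e$. By~(\ref{sgo}), $h=h_2$. Then~(\ref{tstar}) gives
$$h_3=m-\hf(1+2h_2)\big(1+2(m-3)h_2\big)=m .$$
So $w=0$ by~(\ref{skew}), and $\ell(\iota)=0$. The vector $a_0\iota=2v_3$ is invariant, and $\iota^2=(m+1)\iota-4v_3$.

We claim that $v_3=0$. For $k\ne1$ this follows from Lemma~\ref{jordan}. Let $k=1$. Then $h=-\frac12$, $\sg=-\frac32\bar e$ and $2\sg^2+6\sg=\sg$. Write $\iota=u+v_3$, where $u$ is annihilated by the even axes. From $\iota^2=4u$ we get $uv_3=0$ and $u^2+v_3^2=4u$. Moreover $s=\sg+v_3-u$, $\sg'=\sg+2\iota$, $\sg u=0$ and $\sg v_3=-3v_3$. By the definition of $r$, it follows that $r-\sg'=-8v_3$. On the other hand $v_2=0$, $v_1=v_3$ and $B=-2$, so~(\ref{R}) gives $r-\sg'=-v_3$. This proves the claim.

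So $\iota$ annihilates the even axes, and also $\sg$, by Lemma~\ref{fus}(1). Hence $V=E\oplus\F\iota$ and $a_1=a_4+\iota$.
\end{proof}

\begin{lemma}\label{sub}
Let $k\ne1$. Every element of a proper subalgebra of $3C(2\bt)$ has two equal coordinates with respect to $b_0,b_1,b_2$.
\end{lemma}
\begin{proof}
Since $b_0+b_1+b_2$ acts as a scalar, it suffices to consider a $2$-dimensional subalgebra $S=\ker\varphi$. Then $\varphi(uu')=\varphi(u)\psi(u')+\psi(u)\varphi(u')$ for some linear form $\psi$. Suppose that all $\varphi(b_i)\ne0$. Then $\psi(b_i)=k+1$, and $\varphi(b_l)=-k\varphi(b_i+b_j)$ for $\{i,j,l\}=\{0,1,2\}$. As $k\neq 1$, the $\varphi(b_i)$ are equal, and $m=0$, a contradiction.

So, say, $b_0\in S$. If some element of $S$ has different coordinates at $b_1$ and $b_2$, multiplying it by $b_0$ shows that $b_1-b_2\in S$. Then $S$ contains $(b_1-b_2)^2=2k(b_1+b_2)+2b_0$, and is not proper.
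\end{proof}

\begin{lemma}\label{indep}
If $o\notin\F e$, then $w=0$, $h=h_3=0$, $h_2=-\frac12$, and $t$ is invariant.
\end{lemma}
\begin{proof}
Modulo $E$, the identity $c_2\cdot\omega c_3=\omega(c_3\cdot\omega c_2)$ reads
$$c_2t\equiv N_0\big(h_2(t+c_3)-\sg c_3\big).$$
We compare the coefficients of $o$ in the starred components. Since $c_2=\frac12(3\bar e-a_0)$ and $\bar eo=o+\frac13t^*$, the coefficient on the left is $\frac12(j^2+2j-1)$. By~(\ref{Nsg}), $\sg c_3\equiv\sg'-r+2\ka(s+c_3)+c_1-c_3$, and by~(\ref{R}), $N_0(r-\sg')\equiv r-\sg'$. So the coefficient on the right is $h_2(j+1)-2\ka(j-\frac12)+j$. As $2\ka=j+h_2+\frac12$, we obtain
\begin{equation}\label{j}
h_2=j^2-\hf,\qquad 2\ka=j^2+j .
\end{equation}

Suppose $E$ is a quotient of $3C(\bt)$. Then $j=h=0$. Comparing~(\ref{sgo}) with $\sg o=-\frac32\bar eo$ gives $t^*=0$. So $h_3=j'=0$, and $w=0$ by~(\ref{skew}), as required.

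Now let $h_2=\frac1{2(3-m)}$, so that $k\neq1$ and $j'=h_3-mh$. By the fusion law, $\ell(U_0a_2\cdot o)=0$, that is, $\ell((c_2-\sg)o)=(2-2kh_2)\ell(o)$. Since $3\ell(o)=2(h_3-h)$ and $3\ell(e)=2(m-h_2)$, this simplifies to
\begin{equation}\label{ell}
(2h-h_2)(h_3-h)=h(m-h_2).
\end{equation}
If $m=2$, then $j=\pm1$, and~(\ref{ell}) gives $h_3\in\{0,2\}$. So $w=0$ for every $m$, by~(\ref{skew}). If $h_3\ne0$, then $v_3=0$ by Lemma~\ref{jordan}, so $t=h_3a_0-a_3$. Then $j=-1$ and $h=0$, against~(\ref{ell}). Hence $h_3=0$.

By Lemma~\ref{jordan}, $a_0$ and $a_3$ generate a quotient of $3C(2\bt)\oplus\F z$. They are linearly independent modulo the invariant vectors. So the preimage of the invariant vectors is a subalgebra of dimension at most $2$. It contains $b_2+z+j(b_1+z)+j'b_0$, which maps to $ja_3+j'a_0-t$. Projecting to $3C(2\bt)$ and using Lemma~\ref{sub}, we get
\begin{equation}\label{prod}
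(j-1)(j'-1)(j-j')=0 .
\end{equation}
If $h=0$, then $j'=0$ and $j\in\{0,-1\}$. So $j=0$, and we are done.

Suppose $h\ne0$. Then $j\ne0$, and~(\ref{ell}) gives $2h=2h_2-m$. Using~(\ref{j}) and $m=3-1/(2j^2-1)$, we find
$$G(j):=(4j^2-3)(4j^4-10j^2+5)-j(j+1)(2j^2-1)^2=0$$
and $j'=-j(j+1)(3j^2-2)/(4j^2-3)$. By~(\ref{prod}), $j$ is also a root of one of
$$j-1,\qquad j(j+1)(3j^2-2)+4j^2-3,\qquad (j+1)(3j^2-2)+4j^2-3 .$$
These have odd leading coefficients, and modulo $2$ they are $j+1$, $j^4+j^3+1$ and $j^3+j^2+1$. As $G\equiv j^2+j+1$ modulo $2$, each of them is coprime to $G$. This is a contradiction.
\end{proof}

\begin{proposition}\label{six}
If $o\notin\F e$, then claim (1) or (2) of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
By Lemma~\ref{indep} and~(\ref{R}), $r=\eta+s+\frac12t$, where $\eta:=\sg'+\frac32f$. Then~(\ref{Nsg}) reads $N_1(\sg+\frac32\bar e)=0$, so $\sg=-\frac32\bar e$ and $v_2=0$. By~(\ref{Nsp}), $a_0\eta=(\theta+\frac12)a_0$, so $\omega\eta=\eta$.

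For odd $i$ set $\tilde g_i:=g_{i,i+3}$. By~(\ref{Ng}) and Lemma~\ref{jordan}, $\omega$ fixes $\pi_0g_1$ and $\tilde g_3$. Expanding $\omega(c_3s)=tc_1$ by~(\ref{basic}) gives $\omega g_3=\pi_0\tilde g_1$.

We have $U_1\eta=0$ and $A_1\eta=2v'_2$. So~(\ref{X}) and its images under $\rho$ read
\begin{equation}\label{X3}
\pi_ig_{i+2}+\tfrac1{2k}(g_i+\hf\tilde g_i)+(P_i+kA_i)\eta=(\theta+\hf)\pi_ia_{i+1}\qquad(i\mbox{ odd}).
\end{equation}
Here $(P_i+kA_i)\eta$ is a linear combination of $\eta$ and $a_i\eta$. Its image under $\omega\pi_0$ lies in $\langle\eta,s\eta,t\eta\rangle$, so it is invariant. Apply $\omega\pi_0$ to~(\ref{X3}) and take starred components. For $i=3$ we get $-\frac12g_3^*\in\F e$. For $i=1$ we get $-\frac14(g_3^*+\tilde g_3^*)\in\F e$. Hence $\tilde g_3^*\in\F e$.

As in the proof of Lemma~\ref{indep}, consider the preimage of the invariant vectors in $3C(2\bt)\oplus\F z$. It is a subalgebra of dimension at most $2$. Since $\tilde g_3=-2kz$, it contains $z-\lm b_0$ for some $\lm$, as well as $b_2+z$. As $b_0$ and $b_2$ generate $3C(2\bt)$, we must have $\lm=0$.

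So the image of $z$ in $V$, again denoted by $z$, is invariant, and $g_i=\tilde g_i=-2kz$ for all odd $i$. In particular $\theta=h_2=-\frac12$, and~(\ref{X3}) gives $\eta\in\F z$.

The span of the axes and $s,t,z$ thus contains $\sg$, $\sg'$ and $r$. It contains $t^2$ by Lemma~\ref{jordan}, and also $st=\omega(c_1c_3)=\omega(\sg'+c_1+c_3)$ by~(\ref{Nsp}). So it equals $V$. Its image under $P_1$ is $\langle a_1,z\rangle$, and Lemma~\ref{split} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

\begin{lemma}\label{no4}
We have $n\ne4$.
\end{lemma}
\begin{proof}
Suppose $n=4$. By Lemma~\ref{period}, $\rho^4=1$. As $t$ is fixed by $\rho^3$, it is invariant. So, by~(\ref{R}), $c_3+2\ep c_2+Bc_1+Ca_0$ is invariant. Subtracting its image under $\rho^2$ gives
$$(B-1)(c_1-c_3)+C(a_0-a_4)=0 .$$
Applying $N_0$, we get $(B-1)(s-t)+C(2ka_0-s_{04})=0$. Since $\rho^2$ fixes $s_{04}$, it follows that $C=0$. If $c_1=c_3$, then $s=t$ and $c'_1=c'_3$, against the independence of the even axes. So $B=1$. As $c_1+c_3$ is invariant and $c_2$ is not, $\ep=0$.

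Thus $h_2=2\ka$ and $(m-2)h=0$. The second alternative of Theorem~\ref{sym}(3) has $h_2\ne0$ and $m^2=5$, so it is impossible. Therefore $a_0a_4=0$ and $h=h_2=h_3=0$. With $\bar e$ and $f$ the averages of the even and of the odd axes,
$$r=\sg'+\hf(s+t)+f .$$

The same conclusions hold for the generating pair $(a_4,a_1)$. For this pair $s$ and $t$ are interchanged, and so are $c'_1$ and $c'_3$, while $\sg,\sg',r$ and $\bar v$ are unchanged. Let $\tilde\theta$ be its value of $\theta$, and set $\delta_i:=g_i-g_{i,i+3}$ for odd $i$. Subtracting the two instances of~(\ref{X}) gives
$$\hf(\delta_{-1}+\delta_3)=\theta c'_1-\tilde\theta c'_3 .$$
The left hand side is fixed by $\rho^2$. So $\tilde\theta=-\theta$, and $\delta_i+\delta_{i+4}=4\theta\bar e$ for all odd $i$.

Set $\Delta:=s-t$ and $\eta:=c'_1-c'_3$. By~(\ref{basic}),
$$N_1\eta=\Delta=-N_5\eta,\qquad N_1\Delta=\eta+\delta_1,\qquad N_5\Delta=-\eta+\delta_5 .$$
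Averaging under $\rho$ gives $f\Delta-\Delta=2\theta\bar e$. Applying $\omega$,
$$\hf(s+t)(c_1-c_3)+(c_1-c_3)=\hf\theta(a_0+a_4-2\sg).$$
Now $\rho^2$ negates the left hand side and fixes the right hand side. So both vanish, and $\theta=0$.

Hence $\delta:=\delta_1=-\delta_5$ lies in $V^1_1\cap V^5_1$, and $\delta=(m^2-1)P_1\eta$. The vector $u:=2U_1\eta=\eta-\Delta+\frac1{m+1}\delta$ satisfies $N_5u=u+\frac{2m}{m+1}\delta$. By the fusion law, $P_1(a_5u)=0$. So $\delta=0$.

Consequently $\omega_1\eta=-\Delta$. As $\eta^2=(m+1)\bar e$, we get
$$\Delta^2=(m+1)\omega_1\bar e=(m+1)\big(\tfrac1{2k}g-\hf(s+t)\big).$$
Thus $g$ is invariant. By Lemma~\ref{fus}(1), (\ref{Ng}) and~(\ref{Nsg}),
$$-2(K+m)g=N_1(\sg+\bar e)=c'_2-f .$$
This vector is invariant and its average under $\rho$ is zero, so it vanishes. Therefore $\sg+\bar e=0$. But $\ell(\sg+\bar e)=\frac k2\ne0$.
\end{proof}

\begin{lemma}\label{no6}
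We have $n\ne6$.
\end{lemma}
\begin{proof}
Suppose $n=6$. Then $h_2=0$, and $\rho^6=1$ by Lemma~\ref{period}. Subtracting from~(\ref{R}) its image under $\rho^3$ gives
\begin{equation}\label{twelve}
2\ep(c_2-c_4)+B(c_1-c_5)+C(a_0-a_6)=0 .
\end{equation}
The vector $s_{05}$ is invariant, $s_{04}$ is fixed by $\rho^2$, and $s_{06}$ is fixed by $\rho^3$. So applying $(\rho^2-1)(\rho^3-1)N_0$ to~(\ref{twelve}) gives $C(a_{10}-a_6-a_4+a_0)=0$, whence $C=0$. Applying $1+\rho^2+\rho^4$ to~(\ref{twelve}) now gives $\ep=0$. If $c_1=c_5$, then $s=s_{05}=s_{16}$ and $c'_1=c'_5$, against the independence of the even axes. So $B=0$.

It follows that $m=2$ and $h_3=h=-\frac14$. The pair $(a_0,a_3)$ then has two even axes and $(k,x)=(\frac12,-\frac12)$. This contradicts Lemma~\ref{w0} and Proposition~\ref{params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{sym} and Lemmas~\ref{no4} and~\ref{no6}, $n\le3$. For $n\le2$ apply Lemmas~\ref{jordan} and~\ref{w0} and Propositions~\ref{params}, \ref{rows} and~\ref{exc}. For $n=3$ apply Lemma~\ref{dep} and Proposition~\ref{six}.
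\end{proof}

\begin{proof}[Proof of Corollary~\ref{sakuma}]
Set $a_0:=a$ and $a_1:=b$. The primitive algebras have dimension at most $8$ by~\cite[Section~3]{FMS}, so the first claim follows from Theorem~\ref{main}. We have $a_{2n}=a_0$ for some $n\le3$. Hence $\rho^{2n}=\tau_{2n}\tau_0=1$ on the whole ambient algebra.
\end{proof}

\begin{remark}\label{charp}
Apart from the two arguments involving the polynomials $F$ and $G$, in Proposition~\ref{params} and Lemma~\ref{indep}, the proof only requires $2$, $3$, $5$ and $7$ to be invertible. In those two arguments $\bt$ is determined by a root of $F$ or of $G$. So Theorem~\ref{main} holds in each characteristic greater than $7$ for all but at most $5+6$ values of $\bt$. Both arguments rest on the coprimality over $\mathbb Q$ of certain integral polynomials, and this persists modulo all but finitely many primes. Hence Theorem~\ref{main} holds for every $\bt$ in all sufficiently large characteristics.
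\end{remark}

\section{Proof of Theorem~\ref{wild}}\label{last}

We return to the original scaling of the product. We first embed $C$ in a $1$-generated algebra by a standard device. Let $c_2,c_3,\dots$ span $C$, and set $\hat C:=C\oplus\langle x_1,x_2,\dots\rangle$. Define $x_1x_i:=x_{i+1}$ for $i\ge1$ and $x_i^2:=c_i$ for $i\ge2$, and let all other products involving some $x_i$ be zero. Then $x_1$ generates $\hat C$, and $C$ is an ideal of $\hat C$.

Let $A:=Q_2(\bt)\oplus Q_2(\bt)$, and mark the basis of the second summand with primes. The vectors
$$a_0:=\bs_1+\bd'_1,\qquad a_1:=\bd_1+\bs'_1$$
are axes of $A$ with $2$-dimensional $1$-eigenspaces. Set
$$u:=\bs_1-\bs_2,\qquad u':=\bd'_1-\bd'_2,\qquad v:=\bd_1-\bd_2,\qquad v':=\bs'_1-\bs'_2 .$$
Then $A=I\oplus\langle u,u'\rangle\oplus\langle v,v'\rangle$, where $I$ is the space of invariant vectors. The last two summands are the $\bt$-eigenspaces of $a_1$ and $a_0$, respectively. Define linear forms $\varphi,\psi,\chi$ on $A$ as follows:
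\begin{itemize}
\item[-] $\varphi(u)=1=-\varphi(u')$, and $\varphi$ vanishes on $I\oplus\langle v,v'\rangle$;
\item[-] $\psi(v)=1=-\psi(v')$, and $\psi$ vanishes on $I\oplus\langle u,u'\rangle$;
\item[-] $\chi(\bs_i)=\chi(\bd_i)=\bt$, and $\chi$ vanishes on the second copy of $Q_2(\bt)$.
\end{itemize}
On $V:=A\oplus\F x_0\oplus\hat C$ define a commutative product $\circ$ that extends the product of $\hat C$ by
$$b\circ b':=bb'+\big(\varphi(b)\psi(b')+\psi(b)\varphi(b')\big)x_0,\qquad b\circ x_0:=\chi(b)x_0\qquad(b,b'\in A),$$
$$x_0\circ x_0:=x_1,\qquad (A\oplus\F x_0)\circ\hat C:=0 .$$

Let $i\in\{0,1\}$. Since $\varphi(a_i)=\psi(a_i)=0$, the vector $a_i$ acts on $A$ as before. It acts as $\bt$ on $x_0$ and as $0$ on $\hat C$. Extend $\tau_i$ to $V$ by negating $x_0$ and fixing $\hat C$. This is an automorphism of $V$, because $\tau_i$ negates one of $\varphi,\psi$ and preserves the other, as well as $\chi$. One of $\varphi,\psi$ vanishes on $A^i_+$, so the fixed subalgebra of $\tau_i$ is the direct sum of the algebras $A^i_+$ and $\hat C$. Hence $a_i$ is an axis of Monster type $(2\bt,\bt)$ in $V$, and its $1$-eigenspace has dimension $2$.

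The subalgebra $V'$ generated by $a_0$ and $a_1$ contains $u+u'$, $v+v'$ and
$$a_0a_1-\bt(a_0+a_1)=-\tfrac\bt2(\bd_1+\bd_2+\bd'_1+\bd'_2).$$
This last vector acts as $-\bt^2$ on $u,v'$ and as $-\frac\bt2$ on $u',v$. Since $\bt\ne0,\frac12$, it follows that $V'$ contains $u,u',v,v'$. Their squares span $I$. Finally $u\circ v=x_0$, and $x_0\circ x_0$ generates $\hat C$. So $V'=V$, and $C$ is an ideal of $V$. \hfill$\square$

\end{document}
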